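\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,linesnumbered]{algorithm2e}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\tl}{\operatorname{tl}}
\newcommand{\bd}{\operatorname{bd}}
\newcommand{\diam}{\operatorname{diam}}

\begin{document}

\title{A Structural Characterization for Approximating Treelength within a Factor of Two}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The treelength of a graph is the least $k$ for which the graph has a tree decomposition whose bags have diameter at most $k$. It is NP-hard to compute. The best known approximation ratio has been $3$ since the work of Dourisboure and Gavoille, who proposed $2$ as the target.
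We describe an obstruction to small treelength that is built from avoiding paths, like the weighted asteroidal triples that certify non-Robinsonian matrices. A graph containing this obstruction at range $k$ has treelength greater than $k$, and a graph without it has treelength at most $2k$. This gives a certifying $2$-approximation algorithm, running in time $O(nm)$, and a duality between treelength and brambles that is exact up to a factor $2$.
\end{abstract}

\section{Introduction}

\subsection{Background}

Treelength was introduced by Dourisboure and Gavoille \cite{DG} to measure how far the metric of a graph is from being tree-like. It has been used to design compact routing schemes \cite{Dou} and sparse additive spanners \cite{DDGY}, to approximate treewidth \cite{CDN}, and to analyze real networks \cite{AD}.

Throughout, $G=(V,E)$ is a finite connected graph with $n\ge2$ vertices and $m$ edges. Edges have positive lengths, and $G$ is {\em unweighted} if all lengths are $1$. We write $d$ for the shortest path metric of $G$, and $\diam(X)=\max\{d(u,v):u,v\in X\}$. A {\em tree decomposition} of $G$ consists of a tree $T$ and of {\em bags} $B_t\subseteq V$, indexed by the nodes of $T$, such that:
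\begin{description}
\item[(T1)] for each $v\in V$, the nodes whose bags contain $v$ form a nonempty subtree of $T$;
\item[(T2)] for each edge of $G$, some bag contains both of its ends.
\end{description}
Its {\em length} is $\max_t\diam(B_t)$. The {\em treelength} $\tl(G)$ is the least length of a tree decomposition of $G$.

An unweighted graph has treelength $1$ exactly when it is chordal. Lokshtanov \cite{Lok} proved that deciding whether $\tl(G)\le k$ is NP-complete for each fixed $k\ge2$, and that approximating treelength within a factor smaller than $3/2$ is NP-hard. On the positive side, Dourisboure and Gavoille \cite{DG} showed how to find a decomposition of length at most $3\tl(G)+1$ in an unweighted graph, using the breadth-first layering of Chepoi and Dragan \cite{CD}. They also described a heuristic and conjectured that it reaches length $2\tl(G)$. That conjecture is false, see \cite{Yan}. To the best of our knowledge, no polynomial time algorithm with a ratio below $3$ has been found since. A ratio of $3/2$ is known for series-parallel graphs \cite{DDNN}.

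Several structural descriptions of treelength are available up to constant factors. Berger and Seymour \cite{BS} gave one in terms of loaded cycles, and one in terms of balls separating triples of vertices. Dragan \cite{Dra} added further ones, including a description by balls that meet all members of a bramble.

\medskip
In this paper we show that the ratio $2$ can be reached in polynomial time. We obtain it from a new obstruction to small treelength, which our algorithm returns together with the decomposition. The obstruction resembles the one that Laurent, Seminaroti and Tanigawa \cite{LST} found for Robinsonian matrices, so we recall their result before stating ours.

\subsection{Avoiding paths in Robinsonian matrices}\label{secrob}

A symmetric matrix $A$ is {\em Robinsonian} if its index set has a linear order in which $A_{xz}\le\min\{A_{xy},A_{yz}\}$ whenever $y$ lies between $x$ and $z$. Following Laurent and Seminaroti \cite{LS}, a path in the index set that does not contain $z$ {\em avoids} $z$ if $A_{uv}>\min\{A_{uz},A_{vz}\}$ for any two consecutive elements $u,v$. No such order can put $z$ between the ends of a path that avoids it. A {\em weighted asteroidal triple} consists of three elements, any two of which are joined by a path avoiding the third.

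\begin{theorem}[\cite{LST}]\label{thm:lst}
A symmetric matrix is Robinsonian if and only if it has no weighted asteroidal triple.
\end{theorem}

We do not use this theorem, but our argument shares two features with it and its proof. The first is that a family of avoiding paths can rule out every candidate for one position in the hidden structure. For a triple, this is the middle position. The second is that avoiding paths come for free from a layering: once a root is fixed, each element is joined to the root by a path avoiding any given element of a later layer (property (L3) in \cite{LST}).

\subsection{Structural characterization of small treelength}\label{secmainthm}

We now define analogous notions for tree decompositions. Given $k\ge0$, we say that a path $P$ of $G$ {\em avoids $x$ at range $k$} if $d(x,w)>k$ for every vertex $w$ of $P$. A path may consist of a single vertex. In a decomposition of length at most $k$, a bag containing $x$ misses such a path, so it cannot separate the two ends of the path.

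Triples are no longer an obstruction, since the three ends of a subdivided claw avoid each other and trees have treelength $1$. Instead we fix a root and rule out every candidate for the first vertex of a connected set, as seen from that root. A set $C\subseteq V$ is called {\em connected} if it is nonempty and induces a connected subgraph. We write $N(C)$ for the set of vertices outside $C$ with a neighbor in $C$, and $N[C]=C\cup N(C)$.

\begin{definition}\label{def:fan}
A {\em $k$-asteroidal fan} consists of a vertex $a$, its {\em apex}, and a connected set $C$, its {\em base}, with the following property: for each $x\in C$, some path from $a$ to a vertex of $N[C]$ avoids $x$ at range $k$.
\end{definition}

Up to a factor $2$, fans account for all of the treelength, and the apex may be prescribed.

\begin{theorem}\label{thm:main}
Let $a\in V$ and $k\ge0$.
\begin{description}
\item[(i)] If $G$ has a $k$-asteroidal fan with apex $a$, then $\tl(G)>k$.
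\item[(ii)] If $G$ has no $k$-asteroidal fan with apex $a$, then $\tl(G)\le2k$.
\end{description}
\end{theorem}

The proof is constructive and yields the approximation algorithm.

\begin{theorem}\label{thm:algo}
A tree decomposition of length at most $2\tl(G)$ can be computed in time $O(nm)$ if $G$ is unweighted, and with $O(nm+n^2\log n)$ arithmetic operations in general. The algorithm also returns a certificate that $\tl(G)$ is at least half the length of this decomposition.
\end{theorem}

We do not determine the optimal ratio. By Theorem \ref{thm:algo} and \cite{Lok}, it lies between $3/2$ and $2$ unless $\mathrm{P}=\mathrm{NP}$.

\subsection{Organization of the paper}

Section \ref{secprel} explains why fans are obstructions and how distance layers produce avoiding paths. In Section \ref{secmain} we construct the decomposition and prove Theorem \ref{thm:main}. Section \ref{secappl} derives Theorem \ref{thm:algo} and the duality with brambles, and ends with two examples showing that our analysis is tight.

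\section{Preliminary results}\label{secprel}

This section contains the facts needed for the lower bound on the treelength.

\subsection{Brambles and fans}

Two sets of vertices {\em touch} if they intersect or are joined by an edge. A {\em bramble} is a nonempty family of connected sets that pairwise touch \cite{ST}. The next lemma is standard.

\begin{lemma}\label{lem:helly}
Given a bramble and a tree decomposition of $G$, some bag meets every member of the bramble.
\end{lemma}

\begin{proof}
For a connected set $X$, let $T_X$ be the set of nodes whose bags meet $X$. By (T1) and (T2), $T_X$ is a subtree of $T$. If $X$ and $Y$ touch, then $T_X$ and $T_Y$ intersect, again by (T1) and (T2). Pairwise intersecting subtrees of a tree have a common node.
\end{proof}

\begin{lemma}\label{lem:fan}
Let $a\in V$ and let $C$ be a connected set. For each $x\in C$, let $P_x$ be the vertex set of a path from $a$ to a vertex of $N[C]$. Then $\{C\}\cup\{P_x:x\in C\}$ is a bramble. Every set that meets all its members contains some $x\in C$ together with a vertex of $P_x$.
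\end{lemma}

\begin{proof}
All the sets $P_x$ contain $a$. Each of them contains a vertex of $N[C]$, and so touches $C$. A set that meets all members contains some $x\in C$, and it also meets $P_x$.
\end{proof}

\begin{corollary}\label{cor:obstruction}
If $G$ has a $k$-asteroidal fan, then $\tl(G)>k$.
\end{corollary}

\begin{proof}
Take the paths $P_x$ given by Definition \ref{def:fan}. By Lemmas \ref{lem:helly} and \ref{lem:fan}, any tree decomposition has a bag containing a vertex $x$ of the base and a vertex of $P_x$. These two vertices are at distance greater than $k$.
\end{proof}

\subsection{Distance layers}

Fix a root $a\in V$ and layer the vertices by their distance from $a$. The following lemma is our counterpart of property (L3) of \cite{LST}, and it is the source of the factor $2$.

\begin{lemma}\label{lem:layer}
Let $x,y\in V$ satisfy $d(a,y)\le d(a,x)$. Then every vertex $w$ on a shortest path from $a$ to $y$ satisfies $d(x,w)\ge d(x,y)/2$. In particular, if $d(x,y)>2k$, then this path avoids $x$ at range $k$.
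\end{lemma}

\begin{proof}
Since $w$ lies on a shortest path from $a$ to $y$,
\[
d(w,y)=d(a,y)-d(a,w)\le d(a,x)-d(a,w)\le d(x,w).
\]
Hence $d(x,y)\le d(x,w)+d(w,y)\le 2d(x,w)$.
\end{proof}

This suggests comparing a vertex only with vertices in the same or earlier layers.

\begin{definition}\label{def:ecc}
Let $C$ be a connected set and let $x\in C$. The {\em backward eccentricity} of $x$ in $C$ is
\[
e_C(x)=\max\{d(x,y):\ y\in N[C],\ d(a,y)\le d(a,x)\}.
\]
\end{definition}

The maximum is over a nonempty set, since $y=x$ qualifies. Note that $y$ ranges over $C$ as well as over $N(C)$.

\begin{lemma}\label{lem:ecc}
Let $C$ be a connected set with $e_C(x)\ge\omega$ for all $x\in C$. Then for each $x\in C$ there is a shortest path $P_x$ from $a$ to a vertex of $N[C]$ all of whose vertices are at distance at least $\omega/2$ from $x$. Consequently, $C$ is the base of a $k$-asteroidal fan with apex $a$ for every $0\le k<\omega/2$.
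\end{lemma}

\begin{proof}
Choose $y$ attaining the maximum in the definition of $e_C(x)$, and apply Lemma \ref{lem:layer} to $x$ and $y$.
\end{proof}

\section{Structural characterization}\label{secmain}

\subsection{Main result}

The technical core of the paper is the following statement, which produces a decomposition and an obstruction at the same time. It is proved in Section \ref{secproof}.

\begin{theorem}\label{thm:core}
For any root $a\in V$, one can find a number $\omega\ge0$ and the following two objects:
\begin{description}
\item[(i)] a tree decomposition of $G$ of length at most $\omega$;
\item[(ii)] a connected set $C^*$ with $e_{C^*}(x)\ge\omega$ for all $x\in C^*$.
\end{description}
\end{theorem}

\begin{corollary}\label{cor:main}
The number $\omega$ satisfies $\omega/2\le\tl(G)\le\omega$. Moreover, Theorem \ref{thm:main} holds.
\end{corollary}

\begin{proof}
The upper bound is Theorem \ref{thm:core}(i). If $\tl(G)<\omega/2$, then Lemma \ref{lem:ecc} applied to $C^*$ gives a $k$-asteroidal fan with $k=\tl(G)$. This contradicts Corollary \ref{cor:obstruction}.

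Part (i) of Theorem \ref{thm:main} is Corollary \ref{cor:obstruction}. For part (ii), assume that there is no $k$-asteroidal fan with apex $a$. Then $k\ge\omega/2$ by Lemma \ref{lem:ecc}, and hence $\tl(G)\le\omega\le2k$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:core}}\label{secproof}

We build a rooted tree $T$ whose nodes are connected sets, called {\em blocks}. The root is the block $V$. In each block $C$ we select a vertex
\[
x_C\in C\quad\text{with}\quad e_C(x_C)=\min_{x\in C}e_C(x),
\]
breaking ties arbitrarily. The children of $C$ are the vertex sets of the connected components of $G[C\setminus\{x_C\}]$. We set
\[
B_C=N(C)\cup\{x_C\}
\qquad\text{and}\qquad
\omega=\max\{e_C(x_C): C\text{ is a block}\}.
\]
Deleting one vertex and recursing on the components is the usual way to turn a vertex ordering into a tree decomposition. Selecting a cheapest vertex at each step, and using the most expensive step as a certificate, is the principle of the smallest-last ordering \cite{MB}. What is new is the cost $e_C$.

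The children of a block $C$ partition $C\setminus\{x_C\}$. Therefore each vertex $v$ is selected in exactly one block, which we denote by $C_v$. The blocks containing $v$ are $C_v$ and its ancestors.

\begin{claim}\label{claim:path}
If $v\in B_C$, then $C_v$ is equal to $C$ or is an ancestor of $C$. Moreover, $v$ belongs to the bag of every block on the path of $T$ from $C$ to $C_v$.
\end{claim}

\begin{proof}
We use induction on the depth of $C$ in $T$. If $v=x_C$, then $C_v=C$ and there is nothing to prove. Otherwise $v\in N(C)$. As $N(V)=\emptyset$, the block $C$ has a parent $D$.

The set $C$ is a component of $G[D\setminus\{x_D\}]$, and $v$ is a neighbor of $C$ outside $C$. So $v\notin D\setminus\{x_D\}$. Since $v$ has a neighbor in $C\subseteq D$, either $v=x_D$ or $v\in N(D)$. Thus $v\in B_D$, and the induction hypothesis applies to $D$.
\end{proof}

\begin{claim}\label{claim:td}
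The tree $T$ with the bags $B_C$ is a tree decomposition of $G$.
\end{claim}

\begin{proof}
Each vertex $v$ lies in the bag of $C_v$. Together with Claim \ref{claim:path}, this gives (T1).

For (T2), take an edge $uv$ and let $C$ be the deepest block containing both $u$ and $v$. Then $x_C\in\{u,v\}$, because otherwise $u$ and $v$ would lie in a common child of $C$. Say $x_C=u$. The block $C_v$ is a proper descendant of $C$, so it contains $v$ and not $u$. Hence $u\in N(C_v)$, and the bag of $C_v$ contains both $u$ and $v$.
\end{proof}

The next claim is the key step. When a vertex is selected, it is not compared with the vertices of later layers. However, each pair in a bag has been compared at the selection of its member farther from the root, whether that selection came first or second.

\begin{claim}\label{claim:length}
Every bag has diameter at most $\omega$.
\end{claim}

\begin{proof}
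Let $u,v\in B_C$, named so that $d(a,v)\le d(a,u)$. By Claim \ref{claim:path} we have $C\subseteq C_u$, and so
\[
v\in B_C\subseteq N[C]\subseteq N[C_u].
\]
Thus $v$ is one of the vertices over which the maximum defining $e_{C_u}(u)$ is taken. Since $u$ is the vertex selected in $C_u$, we get $d(u,v)\le e_{C_u}(u)\le\omega$.
\end{proof}

Claims \ref{claim:td} and \ref{claim:length} give (i). For (ii), let $C^*$ be a block with $e_{C^*}(x_{C^*})=\omega$. By the selection rule, $e_{C^*}(x)\ge\omega$ for all $x\in C^*$. Theorem \ref{thm:core} is proved. \qed

\section{Applications}\label{secappl}

We first turn the construction into an efficient algorithm. Then we restate the lower bound as a duality theorem, and finally we examine the limits of the method.

\subsection{An algorithm for approximating treelength}

Algorithm \ref{alg} summarizes the construction. It does not need an estimate of $\tl(G)$.

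\begin{algorithm}[ht]
\caption{}\label{alg}
\SetKwInput{KwIn}{input}
\SetKwInput{KwOut}{output}
\KwIn{a connected graph $G$ and any vertex $a$}
\KwOut{a tree decomposition of length at most $2\tl(G)$, and a set $C^*$}
Compute all distances in $G$. Make $V$ the root block.\\
\While{there is an unprocessed block $C$}{
Select $x_C\in C$ minimizing $e_C(x_C)$.\\
Set $B_C=N(C)\cup\{x_C\}$.\\
Make the components of $G[C\setminus\{x_C\}]$ the children of $C$.
}
\Return{the tree of blocks with its bags, and a block $C^*$ maximizing $e_C(x_C)$}
\end{algorithm}

\begin{proof}[Proof of Theorem \ref{thm:algo}]
By Claim \ref{claim:length} and Corollary \ref{cor:main}, the decomposition has length at most $\omega\le2\tl(G)$. The set $C^*$ certifies that $\tl(G)\ge\omega/2$: by Lemma \ref{lem:ecc} and Corollary \ref{cor:obstruction}, it is enough to check that $C^*$ is connected and that $e_{C^*}(x)\ge\omega$ for all $x\in C^*$.

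It remains to bound the running time. Suppose that $G$ is unweighted. All distances are found by $n$ breadth-first searches in time $O(nm)$. For each vertex $x$, we form the list $L_x$ of the vertices $y$ with $d(a,y)\le d(a,x)$, sorted by nonincreasing $d(x,y)$. Bucket sort produces all the lists in time $O(n^2)$.

To process a block $C$, we first mark the set $N[C]$. For each $x\in C$, we then delete entries from the front of $L_x$ until the first entry is marked. This stops, since $x$ itself is marked. The blocks containing $x$ are processed in decreasing order of inclusion, so a deleted vertex belongs to $N[C']$ for no later block $C'$ containing $x$. Hence the first entry $y$ of $L_x$ satisfies $d(x,y)=e_C(x)$.

There are at most $n^2$ deletions in total. The remaining work takes time $O(n+m)$ for each of the $n$ blocks. As $m\ge n-1$, the total time is $O(nm)$.

For general edge lengths, we compute the distances by Dijkstra's algorithm with Fibonacci heaps and sort the lists by comparisons. This takes $O(nm+n^2\log n)$ operations, and the rest is unchanged.
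\end{proof}

\subsection{Duality between treelength and brambles}

Seymour and Thomas \cite{ST} characterized treewidth by the number of vertices needed to meet all members of a bramble. For treelength, it is natural to replace cardinality by diameter. Let $\bd(G)$ be the least $k$ such that, for every bramble of $G$, some set of diameter at most $k$ meets all its members.

\begin{theorem}\label{thm:dual}
We have $\bd(G)\le\tl(G)\le2\bd(G)$. Moreover, for any $a\in V$, one can find in polynomial time a bramble such that every set meeting all its members has diameter at least $\tl(G)/2$. This bramble has at most $n+1$ members, and all but one of them are shortest paths starting at $a$.
\end{theorem}

\begin{proof}
The first inequality is Lemma \ref{lem:helly}. Take $\omega$ and $C^*$ from Theorem \ref{thm:core}, and the paths $P_x$ ($x\in C^*$) from Lemma \ref{lem:ecc}. By Lemma \ref{lem:fan}, these paths and $C^*$ form a bramble, and any set meeting all its members contains some $x\in C^*$ and a vertex of $P_x$. Such a set has diameter at least $\omega/2\ge\tl(G)/2$.
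\end{proof}

In particular, if each bramble of $G$ has a ball of radius $r$ meeting all its members, then $\tl(G)\le4r$. That this hypothesis bounds the treelength by some multiple of $r$ is due to Dragan \cite{Dra}.

\subsection{Tightness of the analysis}

We show first that the constant $2$ in Theorem \ref{thm:main}(ii) cannot be lowered.

\begin{lemma}
For each integer $k\ge1$, there is an unweighted graph $G$ with a vertex $a$ such that $\tl(G)\ge2k$ and no $k$-asteroidal fan has apex $a$.
\end{lemma}

\begin{proof}
Take a cycle of length $6k$. Join a new vertex $a$ to each vertex of the cycle by a separate path of length $k$. Every vertex is within distance $k$ of $a$, so no path starting at $a$ avoids any vertex at range $k$.

Divide the cycle into three paths of length $2k$ that pairwise share an end. They form a bramble, so any tree decomposition has a bag containing a vertex of each. These three vertices, not necessarily distinct, divide the cycle into three arcs of length at most $4k$. The longest arc has length between $2k$ and $4k$, so its ends are at distance at least $2k$ along the cycle. A path between them through $a$ also has length at least $2k$. Hence the bag has diameter at least $2k$.
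\end{proof}

The ratio $2$ is also asymptotically tight for Algorithm \ref{alg}, even if all roots are tried.

\begin{lemma}
For each integer $k\ge2$, there is an unweighted graph $G$ with $\tl(G)\le k+1$ on which Algorithm \ref{alg} returns a decomposition of length at least $2k-2$, for every root and every way of breaking ties.
\end{lemma}

\begin{proof}
Intervals below are intervals of integers, and $\|\cdot\|$ is the maximum norm. Consider the two rectangles $[-k,k]\times[0,k]$ and $[-k,0]\times[-k,k]$. Let $L$ be the graph on their union in which $p$ and $q$ are adjacent if $\|p-q\|=1$ and one of the rectangles contains both. In $L$ we have $d(p,q)\ge\|p-q\|$, with equality if $p$ and $q$ lie in a common rectangle. In particular, $d(o,p)=\|p\|$ for the origin $o$.

For $1\le s\le k$, put
\[
U_s=[s-1-k,\,s]\times[0,k],\qquad D_s=[-k,0]\times[s-1-k,\,s].
\]
Each of these sets has diameter $k+1$, and together they cover all edges. In the sequence $U_k,\dots,U_1,D_k,\dots,D_1$, the sets containing a given vertex are consecutive, since a vertex in both rectangles lies in $U_1\cap D_k$. Hence $\tl(L)\le k+1$. Let $G$ consist of two copies of $L$ glued at $o$. Joining the two decompositions at bags containing $o$ shows that $\tl(G)\le k+1$.

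Let $a$ be any root. From now on, $L$ denotes a copy with $a\notin L\setminus\{o\}$, so that $d(a,p)=d(a,o)+\|p\|$ for $p\in L$. The set $R=\{p\in L:\|p\|=k\}$ is connected. Let $C$ be the deepest block containing $R$. Then $x_C\in R$, as otherwise a child of $C$ would contain $R$. One of the four points $(\pm k,0),(0,\pm k)$ of $R$ is at distance at least $2k$ from $x_C$, and so $e_C(x_C)\ge2k$.

Suppose that $o\in C$. Any $y\in N[C]$ with $d(a,y)\le d(a,o)$ lies outside $L\setminus\{o\}$, and therefore $d(x_C,y)=k+d(o,y)$. This gives $e_C(o)<e_C(x_C)$, contrary to the selection rule. Hence $C\subseteq L\setminus\{o\}$ and $N[C]\subseteq L$.

If some $x\in C$ had $\|x\|\le k-1$, then we would have $e_C(x)\le2k-2<e_C(x_C)$, which again contradicts the selection rule. Thus $C=R$. The bag $B_C$ contains $N(R)$, and in particular the points $(k-1,0)$ and $(1-k,0)$. They are at distance $2k-2$.
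\end{proof}

A ratio below $2$ therefore needs a different selection rule. Whether the ratio $3/2$ is attainable remains open. The smallest case is to decide whether a decomposition of length $3$ can be found in polynomial time in unweighted graphs of treelength $2$. For these graphs Algorithm \ref{alg} guarantees length $4$, and finding length $2$ is NP-hard \cite{Lok}.

\begin{thebibliography}{99}

\bibitem{AD}
M.~Abu-Ata and F.~F.~Dragan.
Metric tree-like structures in real-life networks: an empirical study.
arXiv:1402.3364, 2014.

\bibitem{BS}
E.~Berger and P.~Seymour.
Bounded-diameter tree-decompositions.
{\em Combinatorica}, 44, 2024.

\bibitem{CD}
V.~Chepoi and F.~F.~Dragan.
A note on distance approximating trees in graphs.
{\em European Journal of Combinatorics}, 21:761--766, 2000.

\bibitem{CDN}
D.~Coudert, G.~Ducoffe and N.~Nisse.
To approximate treewidth, compute treelength!
{\em SIAM Journal on Discrete Mathematics}, 30:1424--1436, 2016.

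\bibitem{DDNN}
T.~Dissaux, G.~Ducoffe, N.~Nisse and S.~Nivelle.
Treelength of series-parallel graphs.
{\em Discrete Applied Mathematics}, 341, 2023.

\bibitem{Dou}
Y.~Dourisboure.
Compact routing schemes for generalised chordal graphs.
{\em Journal of Graph Algorithms and Applications}, 9:277--297, 2005.\bibitem{DDGY}
Y.~Dourisboure, F.~F.~Dragan, C.~Gavoille and C.~Yan.
Spanners for bounded tree-length graphs.
{\em Theoretical Computer Science}, 383:34--44, 2007.

\bibitem{DG}
Y.~Dourisboure and C.~Gavoille.
Tree-decompositions with bags of small diameter.
{\em Discrete Mathematics}, 307:2008--2029, 2007.

\bibitem{Dra}
F.~F.~Dragan.
Graph parameters that are coarsely equivalent to tree-length.ar\-Xiv preprint, 2025.

\bibitem{LS}
M.~Laurent and M.~Seminaroti.
Similarity-First Search: a new algorithm with application to Robinsonian matrix recognition.
arXiv:1601.03521, 2016.

\bibitem{LST}
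M.~Laurent, M.~Seminaroti and S.~Tanigawa.
A structural characterization for certifying Robinsonian matrices.
{\em Electronic Journal of Combinatorics}, 24(2):P2.21, 2017.

\bibitem{Lok}
D.~Lokshtanov.
On the complexity of computing treelength.
{\em Discrete Applied Mathematics}, 158:820--827, 2010.

\bibitem{MB}
D.~W.~Matula and L.~L.~Beck.
Smallest-last ordering and clustering and graph coloring algorithms.
{\em Journal of the ACM}, 30:417--427, 1983.

\bibitem{ST}
P.~D.~Seymour and R.~Thomas.
Graph searching and a min-max theorem for tree-width.
{\em Journal of Combinatorial Theory, Series B}, 58:22--33, 1993.

\bibitem{Yan}
M.~Yancey.
An investigation into graph curvature's ability to measure congestion in network flow.
arXiv preprint, 2015.

\end{thebibliography}

\end{document}
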